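\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\med}{\operatorname{med}}

\begin{document}

\title{Cutting a proportional part from fewer measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blagojevi\'c, Pali\'c, Sober\'on and Ziegler proved that for any $n(c-d)+d$ absolutely continuous measures on $\R^d$ there is a partition into $n$ convex pieces, each of positive size in at least $c$ of the measures. They asked whether this number of measures is optimal. We show that it is optimal exactly when $d=2$, $n=2$ or $c=d$.

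If $n$ is a prime power and $c>d\geq 2n-2$, then $n(c-d-1)+d+2$ measures suffice, and each piece even receives a fraction $1/n$ of $c$ of them. The fraction is best possible, and so is the number of measures for iterated power diagrams. For all $n$ and $d$ we obtain the fraction $1/n$ from $n(c-d)+d$ measures while equiparting $d-1$ of them. With the same number of measures we can instead equipart their sum and keep $c$ measures positive on each piece.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

By the ham-sandwich theorem, a hyperplane can halve any $d$ measures on $\R^d$. More generally, any $d$ measures can be divided evenly among $n$ convex pieces. This was shown by Sober\'on \cite{Sob}, by Karasev, Hubard and Aronov \cite{KHA}, and by Blagojevi\'c and Ziegler \cite{BZ}. For more than $d$ measures an even division need not exist, and one can ask instead in how many of the measures each piece can be given a share.

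Throughout, a \emph{measure} is a non-zero finite Borel measure that is absolutely continuous with respect to the Lebesgue measure.

\begin{definition}
A \emph{convex partition} of $\R^d$ is a tuple $(C_1,\dots,C_n)$ of closed convex sets that cover $\R^d$ and have non-empty, pairwise disjoint interiors. It \emph{equiparts} $\mu$ if $\mu(C_1)=\dots=\mu(C_n)$.
\begin{enumerate}
\item It is a \emph{power diagram} if there are pairwise distinct affine functions $\ell=(\ell_1,\dots,\ell_n)$ such that
\[
C_i=C_i(\ell):=\{v\in\R^d:\ell_i(v)\geq\ell_{i'}(v)\text{ for all }i'\}.
\]
\item \emph{Iterated power diagrams} are defined recursively. The trivial partition $(\R^d)$ is one. So is any convex partition obtained from a power diagram $(D_1,\dots,D_r)$, $r\geq2$, by intersecting each $D_b$ with the pieces of an iterated power diagram, which may depend on $b$.
\end{enumerate}
\end{definition}

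The equipartitions in \cite{Sob,KHA,BZ} are all constructed from power diagrams by iteration and passage to limits. For measures $\mu_1,\dots,\mu_m$ and an integer $c$ we study the property
\begin{equation}\label{eq:pos}
\#\{j:\mu_j(C_i)>0\}\geq c\qquad\text{for every }1\leq i\leq n,
\end{equation}
and the stronger property
\begin{equation}\label{eq:prop}
\#\big\{j:\mu_j(C_i)\geq\tfrac1n\mu_j(\R^d)\big\}\geq c\qquad\text{for every }1\leq i\leq n.
\end{equation}
The fraction $\frac1n$ cannot be increased, because the measures may coincide.

Motivated by a conjecture of Holmsen, Kyn\v{c}l and Valculescu \cite{HKV} on colored point sets, Blagojevi\'c, Pali\'c, Sober\'on and Ziegler \cite[Thms.\,1.3 and 1.6]{BPSZ} proved that for $c\geq d$ and $m\geq n(c-d)+d$ some convex partition satisfies \eqref{eq:pos} and equiparts $\mu_1,\dots,\mu_{d-1}$. They asked whether their bounds on $m$ are optimal, and confirmed this when $d-1$ measures have to be equiparted. Our main result saves $n-2$ measures and at the same time gives the best possible fraction.

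\begin{theorem}\label{thm:main}
Let $n\geq2$ be a prime power, and let $c>d\geq 2n-2$ be integers. If
\[
m\geq n(c-d-1)+d+2,
\]
then for any measures $\mu_1,\dots,\mu_m$ on $\R^d$ there is an iterated power diagram $(C_1,\dots,C_n)$ that equiparts the first $d+2-2n$ measures and satisfies \eqref{eq:prop}.
\end{theorem}

The condition on the dimension is within one of the truth: for $c=d+1$ even \eqref{eq:pos} requires $d\geq2n-3$, see Remark \ref{rem:dimension}. For property \eqref{eq:pos} the prime power assumption can be removed in high dimensions.

\begin{theorem}\label{thm:alln}
For every integer $n\geq2$ there is a number $d_0(n)$ with the following property. If $c>d\geq d_0(n)$ and
\[
m\geq n(c-d-1)+d+2,
\]
then for any $m$ measures on $\R^d$ some power diagram $(C_1,\dots,C_n)$ satisfies \eqref{eq:pos}.
\end{theorem}

The next two theorems hold for all $n$ and $d$. From $n(c-d)+d$ measures, \cite[Thm.\,1.9]{BPSZ} gives each piece a fraction of at least $d/(cn^2)$ of $c$ measures, with no equipartition. In \cite[Thm.\,1.10]{BPSZ} the fraction approaches $\frac1n$ only as $m\to\infty$. Neither loss is necessary.

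\begin{theorem}\label{thm:fraction}
Let $n\geq2$ and $c\geq d\geq2$ be integers. If
\[
m\geq n(c-d)+d,
\]
then for any measures $\mu_1,\dots,\mu_m$ on $\R^d$ some convex partition $(C_1,\dots,C_n)$ equiparts $\mu_1,\dots,\mu_{d-1}$ and satisfies \eqref{eq:prop}.
\end{theorem}

\begin{corollary}\label{cor:divisor}
Let $q\geq 2$ be a prime power dividing $n$, and let $c>d\geq2q-2$. If $m\geq n(c-d-1)+d+2n/q$, then for any $m$ measures on $\R^d$ some convex partition $(C_1,\dots,C_n)$ equiparts the first $d+2-2q$ measures and satisfies \eqref{eq:prop}.
\end{corollary}

The closest earlier work on property \eqref{eq:prop} is that of Sober\'on and Yu \cite{SY}, who found convex partitions that equipart one measure and are proportional for $d-1$ groups of $n$ measures. Unlike Theorem \ref{thm:main}, Theorem \ref{thm:fraction} follows quickly from known tools. Its prime power case can also be deduced from the subdivision lemma in \cite{SY} by repeating measures.

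The sum of the measures is equiparted in \cite[Thm.\,1.5]{BPSZ} when $n$ is a prime power, using more than $n(c-d+1)$ measures. We improve both conditions.

\begin{theorem}\label{thm:sum}
Let $n\geq2$ and $c\geq d\geq2$ be integers. If
\[
m\geq n(c-d)+d,
\]
then for any measures $\mu_1,\dots,\mu_m$ on $\R^d$ some convex partition $(C_1,\dots,C_n)$ satisfies \eqref{eq:pos} and equiparts $\mu_1+\dots+\mu_m$, as well as every $\mu_j$ with $j\leq d-3$.
\end{theorem}

The bounds on $m$ in these four theorems cannot be lowered.

\begin{theorem}\label{thm:lower}
Let $n\geq2$ and $c>d\geq2$ be integers.
\begin{enumerate}
\item[(a)] For $m=n(c-d-1)+d+1$ there are $m$ measures on $\R^d$ for which no iterated power diagram with $n$ pieces satisfies \eqref{eq:pos}. If $n\leq3$, then no convex partition does.
\item[(b)] For $m=n(c-d)+d-1$ there are $m$ measures on $\R^d$, with any prescribed total masses, for which no convex partition into $n$ pieces satisfies \eqref{eq:pos} and has $\mu_j(C_i)>0$ for all $i$ and all $j\leq d-2$.
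\end{enumerate}
\end{theorem}

By part (b), the bound in Theorem \ref{thm:fraction} remains optimal if only $d-2$ measures are to be equiparted. To apply (b) to Theorem \ref{thm:sum} with $d\geq3$, give $\mu_{d-2}$ more than $1-\frac1n$ of the total mass.

Finally, let $M(n,c,d)$ be the least $m$ such that any $m$ measures on $\R^d$ admit a convex partition into $n$ pieces satisfying \eqref{eq:pos}. We determine exactly when the bound of \cite{BPSZ} for this number is optimal.

\begin{theorem}\label{thm:M}
Let $n\geq2$ and $c\geq d\geq2$ be integers. Then $M(n,c,d)=n(c-d)+d$ if and only if $d=2$, $n=2$ or $c=d$. If $c>d\geq3$, then $M(3,c,d)=3c-2d-1$, and
\[
M(n,c,d)\leq n(c-d)+d-(q-2)\lfloor n/q\rfloor
\]
holds for $q=3$ and for every prime power $2\le q\leq\frac d2+1$.
\end{theorem}

For $c=d+1$ a related saving is known for point sets: Aichholzer et al.\ \cite{AFHHU} showed that large sets of $m$ points in general position in $\R^d$, $d\geq3$, have triangulations with more than $dm$ simplices.

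We do not determine $M(n,c,d)$ in general for $n\geq4$ and $d\geq3$. Remark \ref{rem:cube} shows that it can be smaller than $n(c-d-1)+d+2$, so Theorem \ref{thm:lower}(a) does not extend to all convex partitions. We also do not know whether Theorem \ref{thm:main} holds when $n$ is not a prime power.

\medskip
Section \ref{sec:scheme} sets up a configuration space/test map scheme for Theorem \ref{thm:main}. Its configuration space is a whole sphere of tuples of affine functions, including tuples with repetitions, which define no partition. The main work is to extend the test map to these tuples and then to exclude them as solutions. The topological statement is proved in Section \ref{sec:nomap}, and Section \ref{sec:proofs} contains the proofs of the results above.

\section{From the non-existence of a map to a partition}\label{sec:scheme}

Let $W=\{x\in\R^n:\sum_i x_i=0\}$, with the symmetric group $\sym_n$ permuting the coordinates. For $J\subseteq[n]=\{1,\dots,n\}$ put
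\[
u_J=\mathbf 1_J-\tfrac{|J|}{n}\mathbf 1_{[n]}\in W,\qquad u_i=u_{\{i\}}.
\]
For $x\in W$ let $A(x)\subseteq[n]$ be the set of indices of the largest coordinates of $x$.

\subsection{Limits of partitions}

\begin{lemma}\label{lem:limit}
For $h=1,2,\dots$ let $(C_1^h,\dots,C_n^h)$ be a convex partition of $\R^d$, or of the ball of radius $h$ about the origin. Along a subsequence, each $C_i^h$ converges in the sense of Kuratowski to a closed convex set $C_i$, and $\mu(C_i^h)\to\mu(C_i)$ for every measure $\mu$. If all $C_i$ have interior points, they form a convex partition of $\R^d$. This partition is an iterated power diagram if all terms of the sequence are.
\end{lemma}

\begin{proof}
The subsequence exists by Blaschke's selection theorem. A point outside $C_i$ is eventually outside $C_i^h$, and an interior point of $C_i$ is eventually interior to $C_i^h$. Hence the indicator functions converge almost everywhere. This proves all but the last claim, for which we use induction on $n$.

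For $n\geq2$ we may assume that the first power diagram is always given by $r\geq2$ functions $\ell^h_b$, and that the $i$-th piece always lies in the cell with the same index. Normalize so that $\sum_b\ell_b^h=0$ and $\sum_b\|\ell_b^h\|^2=1$, and let the functions converge. Group the indices $b$ into blocks according to their limits; there are at least two blocks. The union of the cells of a block $B$ converges almost everywhere to a cell $D_B$ of the power diagram of the distinct limits.

Deleting the functions outside $B$ gives an iterated power diagram with fewer than $n$ pieces, each containing the corresponding old piece. By induction, its limit along a subsequence is an iterated power diagram. The intersections of its pieces with $D_B$ are the sets $C_i$ belonging to $B$.
\end{proof}

\subsection{The configuration space}

Let $V$ be the $(d+1)$-dimensional space of affine functions on $\R^d$, with a Euclidean norm. Our configuration space is the $\sym_n$-sphere
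\[
S=\Big\{\ell\in V^n:\sum_i\ell_i=0,\ \sum_i\|\ell_i\|^2=1\Big\}
\]
of dimension $(d+1)(n-1)-1$. Equality of entries of $\ell\in S$ defines a partition $\pi(\ell)$ of $[n]$ into at least two blocks. We call $\ell$ \emph{degenerate} if there are fewer than $n$ blocks. For a partition $\pi$ with $r\geq 2$ blocks, $S_\pi=\{\ell:\pi(\ell)=\pi\}$ is a manifold of dimension $(d+1)(r-1)-1$. The space $W_\pi\subseteq W$ of vectors that are constant on the blocks has dimension $r-1$.

Let $\mu$ be a probability measure with bounded, compactly supported density. For $\ell\in S_\pi$ define $y(\ell)\in W_\pi$ by
\[
y_i(\ell)=\frac{\mu(C_i(\ell))}{|B|}-\frac1n,\qquad\text{where $B$ is the block containing $i$}.
\]
This map is in general discontinuous at degenerate tuples. We replace $y(\ell)$ by the vector $x=x(\ell)\in W_\pi$ with
\begin{equation}\label{eq:smooth}
\langle x,u\rangle+\sum_{i<i',\ \ell_i\neq\ell_{i'}}\frac{(x_i-x_{i'})(u_i-u_{i'})}{\|\ell_i-\ell_{i'}\|}=\langle y(\ell),u\rangle\qquad\text{for all }u\in W_\pi.
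\end{equation}
The left side is a positive definite form, so $x$ exists and is unique. For non-degenerate $\ell$, equation \eqref{eq:smooth} says that $T_\ell\, x(\ell)=y(\ell)$, where
\[
(T_\ell\, z)_i=z_i+\sum_{i'\neq i}\frac{z_i-z_{i'}}{\|\ell_i-\ell_{i'}\|}.
\]
The largest coordinate of a vector $z\in W$ is non-negative. This gives the maximum principle
\begin{equation}\label{eq:max}
i\in A(z)\quad\Longrightarrow\quad(T_\ell\, z)_i\geq0.
\end{equation}

\begin{lemma}\label{lem:smooth}
The map $x\colon S\to W$ is continuous and $\sym_n$-equivariant. Its restriction to each $S_\pi$ is locally Lipschitz.
\end{lemma}

\begin{proof}
Equivariance follows from uniqueness. Since $\|y\|\leq1$, taking $u=x$ in \eqref{eq:smooth} gives
\[
\|x\|\leq1\qquad\text{and}\qquad(x_i-x_{i'})^2\leq\|\ell_i-\ell_{i'}\|.
\]
Let $\ell^h\to\ell\in S_\pi$. By these inequalities the sequence $x(\ell^h)$ is bounded, and its limit points lie in $W_\pi$. Eventually $\pi(\ell^h)$ refines $\pi$, so a fixed $u\in W_\pi$ may be used in the equation for $\ell^h$. The terms with $i,i'$ in the same block of $\pi$ then vanish, and the other denominators have non-zero limits. For a block $B$ of $\pi$ we have
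\[
\sum_{i\in B}y_i(\ell^h)=\mu\Big(\bigcup_{i\in B}C_i(\ell^h)\Big)-\frac{|B|}n\ \longrightarrow\ \sum_{i\in B}y_i(\ell),
\]
because at almost every point of $\R^d$ only one block attains $\max_i\ell_i$. Hence $\langle y(\ell^h),u\rangle\to\langle y(\ell),u\rangle$. Every limit point therefore solves \eqref{eq:smooth} and equals $x(\ell)$.

On $S_\pi$ the form in \eqref{eq:smooth} is smooth in $\ell$, so it remains to check that $y$ is locally Lipschitz there. Suppose $\ell$ moves by $\delta$ within $S_\pi$. A point of the support of $\mu$ that changes its cell satisfies $|\ell_i-\ell_{i'}|=O(\delta)$ for some $\ell_i\neq\ell_{i'}$. These points have measure $O(\delta)$, locally uniformly in $\ell$.
\end{proof}

\subsection{Combining many measures}

We merge many vectors of $W$ into one by the tropical median of Com\u{a}neci and Joswig \cite{CJ}. Its uniqueness is due to them; we include a proof of the properties we need.

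\begin{lemma}\label{lem:median}
Let $N=nt+1$ with $t\geq0$ an integer. For $x^1,\dots,x^N\in W$ the function
\[
\Phi(w)=\sum_{j=1}^N\max_i\,(x^j_i-w_i)
\]
has a unique minimizer $\med(x^1,\dots,x^N)$ in $W$. The map $\med$ is Lipschitz and $\sym_n$-equivariant, and it commutes with adding the same vector to all $x^j$. If $\med(x^1,\dots,x^N)=0$, then every $i\in[n]$ lies in at least $t+1$ of the sets $A(x^j)$.
\end{lemma}

\begin{proof}
The function $\Phi$ is convex and tends to infinity on $W$, so it has a minimizer. Suppose it is minimal on a segment with midpoint $w$ and direction $v\neq0$. Each summand is then affine on the segment, so $v$ is constant on each set $A(x^j-w)$. Thus each of these sets is contained in, or disjoint from, the proper subset $J=A(v)$ of $[n]$. Consequently $s\mapsto\Phi(w+su_J)$ is differentiable at $0$, with derivative
\[
N|J|/n-\#\{j:A(x^j-w)\subseteq J\}.
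\]
This is non-zero because $N$ is coprime to $n$, a contradiction.

Uniqueness gives the equivariance and the translation property. Whether $w$ is a minimizer depends only on the sets $A(x^j-w)$. Hence the graph of $\med$, which is closed, is a finite union of polyhedral cones. So $\med$ is continuous and piecewise linear, and therefore Lipschitz.

If $0$ is the minimizer, then the right derivative of $s\mapsto\Phi(-su_i)$ at $0$ is non-negative. It equals $\#\{j:i\in A(x^j)\}-N/n$, and $N/n>t$.
\end{proof}

\subsection{The test map and the test space}

Fix $0\leq k\leq d+1-n$. Let $Z(n,d,k)\subseteq W^{d+2}$ be the set of all $(z^1,\dots,z^{d+2})$ for which there are an injection $\sigma\colon[n]\to\{k+1,\dots,d+1\}$ and numbers $\lambda_1,\dots,\lambda_n\geq0$ with
\[
z^{\sigma(i)}=-\lambda_iu_i\quad\text{for }i\in[n],\qquad z^j=0\quad\text{for all other }j.
\]
This is an $\sym_n$-invariant union of finitely many $n$-dimensional cones.

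\begin{theorem}\label{thm:scheme}
Let $n\geq2$, $c>d$ and $m\geq n(c-d-1)+d+2$. Assume that there is no continuous $\sym_n$-equivariant map
\[
S\longrightarrow W^{d+2}\setminus Z(n,d,k).
\]
Then for any measures $\mu_1,\dots,\mu_m$ on $\R^d$ some iterated power diagram $(C_1,\dots,C_n)$ equiparts $\mu_1,\dots,\mu_k$ and satisfies \eqref{eq:prop}.
\end{theorem}

\begin{proof}
Write $Z=Z(n,d,k)$ and $t=c-d-1$. We may assume that $m=(d+1)+(nt+1)$ and that all $\mu_j$ are probability measures. Fix $0<\eps<\frac1{2n}$. Choose probability measures with bounded, compactly supported densities that differ from the $\mu_j$ by at most $\eps$ on every Borel set, and let $y^j$ and $x^j$ be the associated maps. By Lemmas \ref{lem:smooth} and \ref{lem:median}, the test map
\[
F=\big(x^1,\dots,x^{d+1},\med(x^{d+2},\dots,x^m)\big)\colon S\longrightarrow W^{d+2}
\]
is continuous, equivariant, and locally Lipschitz on each $S_\pi$. By equivariance it maps $S_\pi$ into $W_\pi^{d+2}$.

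\medskip
\emph{Excluding degenerate solutions.}
Let $\mathcal P$ be the vector space of polynomial maps $P\colon V\to\R^{d+2}$ of degree at most $n-1$. Each $P$ gives an equivariant map $\zeta_P\colon S\to W^{d+2}$ with components
\[
\zeta_P^j(\ell)=\sum_iP^j(\ell_i)\,u_i.
\]
We claim that for almost every $P$ no degenerate $\ell$ satisfies $F(\ell)+\zeta_P(\ell)\in Z$.

Let $\pi$ have $r$ blocks, $2\leq r<n$. At a point of $Z\cap W_\pi^{d+2}$, the number $\lambda_i$ can be positive only if $\{i\}$ is a block. At most $r-1$ blocks are singletons, so $Z\cap W_\pi^{d+2}$ is a finite union of cones of dimension at most $r-1$.

For $\ell\in S_\pi$, the linear map $P\mapsto\zeta_P(\ell)$ has image $W_\pi^{d+2}$, by polynomial interpolation. Locally on $S_\pi$, choose a right inverse $R_\ell$ and a linear parametrization $K_\ell\colon\R^e\to\mathcal P$ of the kernel, both smooth in $\ell$. Here $e=\dim\mathcal P-(d+2)(r-1)$. If $F(\ell)+\zeta_P(\ell)=z\in Z$, then $z\in W_\pi^{d+2}$ and
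\[
P=R_\ell\big(z-F(\ell)\big)+K_\ell(\xi)\qquad\text{for some }\xi\in\R^e.
\]
The right side is a locally Lipschitz function of $(\ell,z,\xi)$, and these triples form a set of dimension at most
\[
\big((d+1)(r-1)-1\big)+(r-1)+e=\dim\mathcal P-1.
\]
Its image is therefore a null set. Countably many such images cover all exceptional $P$, which proves the claim.

\medskip
\emph{Reading off the partition.}
For every non-degenerate $\ell$ we have
\[
\big|(T_\ell\,\zeta^j_P(\ell))_i\big|\leq2\sup|P^j|+(n-1)\operatorname{Lip}(P^j),
\]
where the supremum and the Lipschitz constant are taken on the unit ball of $V$. Choose $P$ as in the claim and so small that the right side is at most $\eps$ for all $j$. By assumption there is $\ell\in S$ with $F(\ell)+\zeta_P(\ell)\in Z$, and by the claim $\ell$ is non-degenerate. Let $\sigma$ be a corresponding injection, and put
\[
\tilde x^j=x^j(\ell)+\zeta_P^{\min\{j,\,d+2\}}(\ell)\qquad\text{for }1\leq j\leq m.
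\]

Fix $i\in[n]$. For $j\in[d+1]\setminus\{\sigma(i)\}$ the vector $\tilde x^j$ is zero or a negative multiple of some $u_{i'}$ with $i'\neq i$. Hence $i\in A(\tilde x^j)$. Furthermore, $\med(\tilde x^{d+2},\dots,\tilde x^m)=0$ by the translation property, so $i\in A(\tilde x^j)$ for at least $t+1$ indices $j\geq d+2$. Altogether $i\in A(\tilde x^j)$ for at least $d+t+1=c$ indices $j$, including $1,\dots,k$. For each of them \eqref{eq:max} gives $y_i^j(\ell)\geq-\eps$, and so
\[
\mu_j(C_i(\ell))\geq\tfrac1n-2\eps.
\]

Now let $\eps\to0$ along a sequence for which these sets of indices do not change. Lemma \ref{lem:limit} gives an iterated power diagram that satisfies \eqref{eq:prop}. For $j\leq k$ all its pieces have $\mu_j$-measure at least $\frac1n$, hence exactly $\frac1n$.
\end{proof}

\section{Non-existence of the equivariant map}\label{sec:nomap}

The \emph{chessboard complex} $\Delta_{a,b}$ is the simplicial complex of non-attacking rook placements on an $a\times b$ board. Its use in equivariant methods goes back to \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV}. We need two known results.
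\begin{itemize}
\item The complex $\Delta_{a,b}$ is $(\nu-2)$-connected for $\nu=\min\{a,b,\lfloor(a+b+1)/3\rfloor\}$, by Bj\"orner, Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c \cite{BLVZ}.
\item Let $G=(\Z/p)^a$, with $p$ prime, act without global fixed points on an $e$-connected finite complex and on an $e$-dimensional sphere. Then there is no $G$-equivariant map from the complex to the sphere, by Volovikov \cite{Vol}.
\end{itemize}

\begin{theorem}\label{thm:nomap}
Let $n=p^a\geq 2$ be a prime power, $d\geq2n-2$ and $k=d+2-2n$. Then every continuous $\sym_n$-equivariant map $F\colon S\to W^{d+2}$ meets $Z(n,d,k)$.
\end{theorem}

\begin{proof}
Let $\Delta\cong\Delta_{n,2n-1}$ be the chessboard complex on $[n]\times\{k+1,\dots,d+1\}$. It is $(n-2)$-connected. Define $z\colon\Delta\to W^{d+2}$ affinely on simplices, by sending the vertex $(i,j)$ to the tuple with $-u_i$ in position $j$ and zeros elsewhere. This map is $\sym_n$-equivariant and takes values in $Z(n,d,k)\setminus\{0\}$. Consider the equivariant map on the join
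\[
S*\Delta\longrightarrow W^{d+2},\qquad(1-\tau)\ell+\tau\xi\longmapsto(1-\tau)F(\ell)-\tau z(\xi).
\]
The join is $e$-connected for
\[
e=\big((d+1)(n-1)-2\big)+(n-2)+2=(d+2)(n-1)-1,
\]
which is the dimension of the unit sphere of $W^{d+2}$. Let $G=(\Z/p)^a$ act regularly on $[n]$. Then $W^G=\{0\}$, so $G$ has no fixed point on this sphere, on $S$, or on $\Delta$. By Volovikov's result the map has a zero. At the zero $\tau\neq1$, since $z$ does not vanish. Therefore $F(\ell)=\frac{\tau}{1-\tau}z(\xi)\in Z(n,d,k)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

Several proofs pass from measures to points. Call $v_1,\dots,v_m$ \emph{representatives} of $\mu_1,\dots,\mu_m$ if they are in general position and each $v_j$ is a Lebesgue density point of the set where $\mu_j$ has positive density. Representatives exist, because such density points form a set of positive Lebesgue measure. A convex set with non-empty interior that contains $v_j$ contains a truncated cone with apex $v_j$, and so it has positive $\mu_j$-measure.

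We also need a description of partitions into three pieces.

\begin{lemma}\label{lem:three}
A convex partition $(C_1,C_2,C_3)$ of $\R^d$ is a power diagram or has a half-space as a piece. In both cases it is an iterated power diagram.
\end{lemma}

\begin{proof}
Choose non-constant affine functions $h_{12},h_{23},h_{31}$ with $h_{ii'}\geq0$ on $C_i$ and $h_{ii'}\leq0$ on $C_{i'}$. Since the pieces cover $\R^d$, we have $C_1=\{h_{12}\geq0\geq h_{31}\}$, and cyclically. The three functions are nowhere all positive and nowhere all negative. By separation, one non-trivial non-negative combination of them is a constant $\leq0$, and another is a constant $\geq0$. Hence some such combination vanishes identically. If one of its coefficients is zero, then a piece is a half-space, and the other two pieces are obtained by cutting its complement with a hyperplane. Otherwise we can rescale so that $h_{12}+h_{23}+h_{31}=0$, and write $h_{ii'}=\ell_i-\ell_{i'}$.
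\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:nomap} verifies the assumption of Theorem \ref{thm:scheme} for $k=d+2-2n$. \qed

\subsection{Proof of Theorem \ref{thm:alln}}

Put $t=c-d-1$ and $N=nt+1$, and assume $m=d+1+N$. Choose representatives $v_1,\dots,v_m$, and let $O=\{v_{d+2},\dots,v_m\}$. Define affine functions $h_1,\dots,h_{d+1}$ by $h_a(v_b)=-\delta_{ab}$ for $a,b\in[d+1]$. None of them vanishes at a point of $O$.

For $J\subseteq[d+1]$ let $z(J)$ be the number of points of $O$ at which some $h_a$ with $a\in J$ is positive. If $0<|J|<n$, then $z(J)-|J|N/n\neq0$, since $N$ is coprime to $n$. Let $d$ be large in terms of $n$. By Ramsey's theorem we may relabel so that, for non-empty proper subsets $J$ of $[n]$, the sign of this difference depends only on $|J|$. Denote it by $\eps_{|J|}$.

For $w\in W$ let $C_i(w)$ be the cells of the distinct functions $\ell_i=e^{w_i}h_i$, $i\in[n]$. The cell $C_i(w)$ contains the $d$ points $v_b$ with $b\in[d+1]\setminus\{i\}$. It suffices to find $w$ for which every cell also contains $t+1$ points of $O$.

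Choose $\rho_0>0$ such that no $h_a$ vanishes on the closed $\rho_0$-balls about the points of $O$. Choose $T>0$ such that $e^T>|h_a|/|h_b|$ on these balls for all $a,b$. For $0<\rho\leq\rho_0$ let $\nu$ be the sum of the uniform probability measures on the $\rho$-balls, and define a continuous map
\[
f\colon W\longrightarrow W,\qquad f_i(w)=\nu(C_i(w))-N/n.
\]
Sorting the coordinates of $w$ gives $w=\sum_{j=1}^{n-1}\tau_ju_{J_j}$. Here $J_j$ indexes the $j$ largest coordinates, and $\tau_j\geq0$ is the gap to the next one. If $\tau_j\geq T$, then $|\ell_a|>|\ell_b|$ on the balls for $a\in J_j$ and $b\in[n]\setminus J_j$. The cells indexed by $J_j$ then receive exactly those balls on which some $h_a$ with $a\in J_j$ is positive. Thus
\begin{equation}\label{eq:sign}
\tau_j\geq T\quad\Longrightarrow\quad\eps_j\langle f(w),u_{J_j}\rangle=\eps_j\big(z(J_j)-jN/n\big)>0.
\end{equation}

On the boundary of the star-shaped ball $B=\{w:\max_j\tau_j\leq T+1\}$, the maps
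\[
g_s(w)=\sum_j\eps_j\max\{\tau_j-s,0\}\,u_{J_j},\qquad0\leq s\leq T,
\]
form a homotopy without zeros, and $\langle f,g_T\rangle>0$ by \eqref{eq:sign}. So $f$ and $g_0$ have the same degree on $\partial B$. The map $g_0$ is linear on each of the $n!$ cones on which the order of the coordinates is fixed, always with determinant $\eps_1\cdots\eps_{n-1}$. All preimages of a generic point of its image therefore count with the same sign, and the degree is not zero.

Hence $f(w)=0$ for some $w\in B$. Each cell then has $\nu$-measure $t+\frac1n$ and meets at least $t+1$ balls. A limit of these vectors $w$ as $\rho\to0$ has the required property. Its cells have interior points, since each contains $c\geq d+1$ representatives. \qed

\subsection{Proofs of Theorem \ref{thm:fraction} and Corollary \ref{cor:divisor}}

We use the following theorem from \cite{KHA,BZ}. Let $n$ be prime, and consider a measure on a convex body in $\R^d$ and $d-1$ real functions of convex bodies that are continuous in the Hausdorff metric. Then the body can be cut into $n$ convex bodies that have equal measure and equal values of each function. Applying this to growing balls and using Lemma \ref{lem:limit}, we obtain the next statement.

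\begin{lemma}\label{lem:equal}
Let $n$ be prime, let $\nu_1,\dots,\nu_{d-1}$ and $\mu_1,\dots,\mu_m$ be measures on $\R^d$, and let $g(C)$ be a continuous function of $(\mu_1(C),\dots,\mu_m(C))$. Then some convex partition of $\R^d$ equiparts $\nu_1,\dots,\nu_{d-1}$ and has $g(C_1)=\dots=g(C_n)$.
\end{lemma}

To prove Theorem \ref{thm:fraction}, first let $n$ be prime and normalize all measures to have mass $1$. Apply Lemma \ref{lem:equal} with $\nu_j=\mu_j$, taking for $g(C)$ the $(c-d+1)$-st largest of the numbers $\mu_d(C),\dots,\mu_m(C)$. There are more than $n(c-d)$ of these measures, and each is at least $\frac1n$ on some piece. By the pigeonhole principle $g\geq\frac1n$ on one piece, and hence on all pieces. Together with the $d-1$ equiparted measures this gives \eqref{eq:prop}.

For $n=ab$ with $a,b\geq2$ we use induction. Put $c'=b(c-d)+d$, so that $m\geq a(c'-d)+d$. Apply the theorem with parameters $(a,c')$. Each resulting piece $D$ has at least a fraction $\frac1a$ of $c'$ measures, among them $\mu_1,\dots,\mu_{d-1}$. Apply the theorem with parameters $(b,c)$ to their restrictions to $D$, and intersect the new pieces with $D$. This gives the required partition.

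For Corollary \ref{cor:divisor}, put $a=n/q$ and $c'=q(c-d-1)+d+2$. Again $m\geq a(c'-d)+d$. Proceed in the same way, using Theorem \ref{thm:main} in the second step. \qed

\subsection{Proof of Theorem \ref{thm:sum} for $d\geq3$}

The induction above, now restricting all measures that are positive on $D$, reduces the proof to prime $n$. Let $J=\{d-1,\dots,m\}$. For generic numbers $0<\eps_j<1$ with $\sum_{j\in J}\eps_j\mu_j(\R^d)<\frac1n\mu_{d-2}(\R^d)$, put
\[
\nu'=\mu_{d-2}+\sum_{j\in J}\eps_j\mu_j,\qquad\nu=\sum_{j\in J}(1-\eps_j)\mu_j.
\]
By genericity, no subfamily of the numbers $(1-\eps_j)\mu_j(\R^d)$ has sum $\frac kn\nu(\R^d)$ for an integer $0<k<n$.

Apply Lemma \ref{lem:equal} to equipart $\mu_1,\dots,\mu_{d-3},\nu',\nu$, taking for $g(C)$ the $(c-d+2)$-nd largest of the numbers $\mu_j(C)$, $j\in J$. The partition equiparts $\mu_1+\dots+\mu_m$. By the bound on the $\eps_j$, each piece is positive for $\mu_1,\dots,\mu_{d-2}$.

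Join $j\in J$ to $C_i$ whenever $\mu_j(C_i)>0$. A component of this bipartite graph with $k$ pieces carries the $\nu$-mass $\frac kn\nu(\R^d)$, so the graph is connected. It therefore has at least $|J|+n-1\geq n(c-d+1)+1$ edges. Hence $g>0$ on one piece, and so on all pieces. This gives \eqref{eq:pos}. \qed

\subsection{Proof of Theorem \ref{thm:sum} for $d=2$}

In the plane there is no spare measure with which to perturb the masses. We follow the scheme of cuts into two or three pieces due to Bespamyatnikh, Kirkpatrick and Snoeyink \cite{BKS}.

Put $s=c-2$. After merging surplus measures, assume that $m=ns+2$, and scale so that $\mu=\mu_1+\dots+\mu_m$ has total mass $n$. A set $C$ of $\mu$-mass $k\in[n-1]$ has a vector $y(C)=(\mu_1(C),\dots,\mu_m(C))$ in
\[
Q_k=\Big\{y\in\R^m:0\leq y_j\leq\mu_j(\R^2),\ \sum_jy_j=k\Big\}.
\]
Call $y\in Q_k$ \emph{rich} if it has at least $ks+2$ non-zero coordinates. Call it \emph{tight} if it has exactly $ks+1$ non-zero coordinates and each of them satisfies $y_j=\mu_j(\R^2)$. Otherwise call it \emph{poor}. We use the same words for sets.

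The rich vectors form an open subset of $Q_k$. Moreover,
\begin{equation}\label{eq:tight}
\text{a vector of $Q_k$ close to a tight vector, but different from it, is rich.}
\end{equation}
Indeed, the non-zero coordinates stay non-zero and cannot increase, so a new one must appear. In particular, the poor vectors form a closed set.

By induction on $n$, it suffices to find a convex partition into two or three rich pieces. Suppose there is none.

\medskip
\emph{Step 1: Half-planes.}
The half-planes of mass $k$ form a compact space that maps onto the circle of normals with intervals as fibers. This space is connected. Suppose one of them, $H$, is tight; then its complement is tight as well. The half-plane of mass $k$ with the opposite normal has a different vector. Otherwise the two half-planes would agree up to a $\mu$-null set, so they would intersect, cover the plane, and have a union of mass $k<n$. By connectedness, some half-plane of mass $k$ has a vector close to $y(H)$ but different from it. By \eqref{eq:tight}, it and its complement are rich. Thus no half-plane is tight.

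If neither a half-plane of mass $k$ nor its complement is rich, then their vectors have at most $m$ non-zero coordinates together, and both are tight. So exactly one of the two is rich. By connectedness, the half-planes of mass $k$ are all rich or all poor. Call this the \emph{type} of $k$. The types of $k$ and $n-k$ are opposite. Let $k$ be the least integer whose type differs from that of $1$. Then the three numbers $(n_1,n_2,n_3)=(1,k-1,n-k)$ have the same type.

\medskip
\emph{Step 2: A partition without poor pieces.}
Consider the convex partitions $(C_1,C_2,C_3)$ with masses $n_1,n_2,n_3$. Each has a piece that is not poor. To see this, suppose no piece is rich. The three vectors then have at most $m+1$ non-zero coordinates together. If there are $m+1$, exactly one measure is shared, by two pieces, and the third piece is tight. If there are $m$, no measure is shared and two pieces are tight.

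We claim that one of these partitions has no poor piece. Suppose not. For $y\in\R^m$ let $f_i(y)$ be the minimum of $1$ and $\delta^{-1}$ times the distance from $y$ to the poor vectors of $Q_{n_i}$. By Lemma \ref{lem:limit} we can choose $\delta>0$ so small that $\max_if_i(y(C_i))=1$ on all our partitions. If the common type is rich, we also require $f_i=1$ on all half-planes of mass $n_i$. By assumption, $\min_if_i(y(C_i))=0$. Let $g=(g_1,g_2,g_3)$ be obtained from the numbers $f_i(y(C_i))$ by subtracting their mean. Then $g\neq0$. After replacing $g$ by $-g$ if the common type is rich, we have $g_i<0$ whenever $C_i$ is a half-plane.

Let $\mu^\eps=(1-\eps)\mu+\eps\gamma$, where $\gamma$ is a Gaussian measure of mass $n$. For $\theta$ in the triangle
\[
\{\theta\in\R^3:\theta_i\geq\eps,\ \theta_1+\theta_2+\theta_3=\pi\},
\]
take the $3$-fan with consecutive angles $\pi-\theta_i$ whose first ray has a fixed direction. Its translates are the power diagrams with three fixed gradients. So exactly one translate has $\mu^\eps$-masses $n_1,n_2,n_3$, and it depends continuously on $\theta$; see \cite{AHA} and \cite[Sec.\,2]{KHA}.

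Evaluate $g$ on these fans. As $\eps\to0$, their limits are among our partitions, and limits from the side $\theta_i=\eps$ have a half-plane as $C_i$. Hence, for small $\eps$, the map $g$ has no zero on the triangle, and $g_i<0$ on the side $\theta_i=\eps$. The closed sets $\{g_i\geq0\}$ cover the triangle, so they have a common point by the Knaster--Kuratowski--Mazurkiewicz lemma. There $g=0$, a contradiction.

\medskip
\emph{Step 3: Removing a tight piece.}
Take a partition without poor pieces. If two pieces were tight, the third would be poor. So we may assume that $C_1$ is tight and that $C_2$ and $C_3$ are rich. Then $C_1\cup C_2$ and $C_1\cup C_3$ are rich as well. Hence no $y(C_i)$ is the vector of a half-plane, and by Lemma \ref{lem:three} the partition is a $3$-fan with angles less than $\pi$. In suitable coordinates $(\xi,\eta)$,
\[
C_2=\{\xi\geq0,\ \eta\leq b+\alpha\xi\},\qquad C_3=\{\xi\leq0,\ \eta\leq b+\beta|\xi|\},
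\]
and $\mu(\{\xi\geq0\})>n_2$, $\mu(\{\xi\leq0\})>n_3$.

Let $\Gamma$ be the set of all $(b,\alpha,\beta)\in\R^3$ for which these formulas give sets of masses $n_2$ and $n_3$. The closure of the remainder is the first piece. It is convex when $\alpha+\beta\geq0$, and a half-plane when $\alpha+\beta=0$. The projection of $\Gamma$ to the $b$-axis is proper and surjective, with products of intervals as fibers, so $\Gamma$ is connected. For large $b$ we have $\alpha,\beta<0$.

Let $\Gamma_0\subseteq\Gamma$ consist of the triples with $\alpha+\beta\geq0$ whose first piece has the vector $y(C_1)$. On $\Gamma_0$ the other two vectors are also unchanged, since the remaining measures are divided by the line $\xi=0$. The set $\Gamma_0$ is closed, non-empty and proper, so one of its points is a limit of points of $\Gamma\setminus\Gamma_0$. At that point $\alpha+\beta>0$, because no half-plane is tight. By \eqref{eq:tight}, nearby points of $\Gamma\setminus\Gamma_0$ give convex partitions into three rich pieces. This contradiction completes the proof. \qed

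\subsection{Proof of Theorem \ref{thm:lower}}

In both parts we use uniform measures on balls of radius $\rho$ about points $v_1,\dots,v_m$ in general position. Suppose the partitions in question exist for arbitrarily small $\rho$. Each limit piece in Lemma \ref{lem:limit} contains $c\geq d+1$ of the points, so it has non-empty interior. We show that such a limit partition cannot exist.

\medskip
(a) Choose points with algebraically independent coordinates. We use the necessity part of Whiteley's theorem on sharp liftings of generic pictures \cite{Whi}. It states that for such a point set $X\subseteq\R^d$, any function $h\colon X\to\R$ and $r\geq2$ distinct affine functions $\ell_1,\dots,\ell_r$,
\[
\#\{(v,i)\in X\times[r]:\ell_i(v)=h(v)\}\leq|X|+(d+1)r-(d+2).
\]
Take $h=\max_i\ell_i$, and let $X$ be the set of our points in one piece. Subdividing this piece by a power diagram with $r$ cells then raises the number of incidences between points and pieces by at most $(d+1)(r-1)-1$. Summing over the steps of an iterated power diagram gives
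\[
nc\leq m+(d+1)(n-1)-1,
\]
that is, $m\geq n(c-d-1)+d+2$. This is a contradiction. The second claim follows from Lemma \ref{lem:three} and the fact that a convex partition into two pieces is a power diagram.

\medskip
(b) Let $v_j=(j,j^2,\dots,j^d)$. Each limit piece contains $v_1,\dots,v_{d-2}$ and $c-d+2$ further points. A hyperplane separating two pieces corresponds to a non-zero polynomial in one variable $\xi$ of degree at most $d$ that vanishes at $1,\dots,d-2$. Dividing it by $(\xi-1)\cdots(\xi-d+2)$ leaves a polynomial of degree at most $2$ with the same signs at $d-1,\dots,m$.

The pieces therefore give $n$ convex $(c-d+2)$-gons with disjoint interiors, whose vertices are among the $m-d+2$ points $(j,j^2)$, $d-1\leq j\leq m$. These points are in convex position. Comparing angle sums gives $n(c-d)\pi\leq(m-d)\pi$, a contradiction. \qed

\begin{remark}\label{rem:dimension}
Let $c=d+1$ and $m=d+2$, and take small balls about points on the moment curve. In the limit, each piece contains a simplex that omits one point. Two such simplices overlap unless the omitted points are distinct and lie in the same class of the Radon partition. Hence \eqref{eq:pos} forces $n\leq\lceil d/2\rceil+1$, that is, $d\geq2n-3$.
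\end{remark}

\subsection{Proof of Theorem \ref{thm:M}}

The upper bound $n(c-d)+d$ always holds. It is attained for $c=d$ because $M\geq c$, for $n=2$ by Theorem \ref{thm:lower}(a), and for $d=2$ by Theorem \ref{thm:lower}(b). From now on let $c>d\geq3$.

We have $M(3,c,d)\geq3c-2d-1$ by Theorem \ref{thm:lower}(a), and for $d\geq4$ Theorem \ref{thm:main} gives equality. For $d=3$ put $t=c-4$ and take $m=3t+5$ representatives. We look for a convex $3$-fan with $t+4$ of them in each piece.

For an ordered pair $(v,v')$ of representatives, order the other $3(t+1)$ cyclically around the oriented line $vv'$. The half-planes through every $(t+1)$-st point form a $3$-fan with $t+4$ representatives in each closed sector. There are $t+1$ such fans for each pair. If a fan is not convex, then a sector starting at some point $v''$ has an angle greater than $\pi$. The oriented triangle $(v,v',v'')$ then has at most $t$ points on its positive side. So if none of the fans is convex, there are at least
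\[
m(m-1)(t+1)=(3t+5)(3t+4)(t+1)
\]
ordered triples with this property.

Welzl \cite{Wel} proved that, for $m$ points in general position in $\R^3$ and $t\leq m/2-2$, the number of oriented triangles with at most $t$ points on the positive side is largest in convex position. There it equals $\sum_{j=0}^t2(j+1)(m-j-2)$. Each oriented triangle gives three ordered triples, so there are at most $(t+1)(t+2)(7t+9)$ of these. Since
\[
(3t+5)(3t+4)-(t+2)(7t+9)=2(t+1)^2>0,
\]
one of the fans is convex. Hence $M(3,c,3)=3c-7$.

Next, write $M(n)=M(n,c,d)$, with $M(1)=c$. Then
\[
M(a+b)\leq M(a)+M(b)-d.
\]
Indeed, take $M(a)+M(b)-d$ representatives and rotate a hyperplane about a $(d-2)$-face of their convex hull, as in \cite{BPSZ}. At some moment it contains $d$ of them, and its closed sides contain $M(a)$ and $M(b)$. Now subdivide the two sides, using the restricted measures.

Finally, $M(q)\leq q(c-d)+d-(q-2)$ holds for $q=3$ by the above, and for prime powers $q\leq\frac d2+1$ by Theorem \ref{thm:main}. Writing $n$ as a sum of $\lfloor n/q\rfloor$ copies of $q$ and some ones gives the stated bound. For $q=3$ and $n\geq3$ it is smaller than $n(c-d)+d$. \qed

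\begin{remark}\label{rem:cube}
For large $d$ we have $M(6,d+2,d)\leq d+6$, whereas iterated power diagrams need $d+8$ measures. To see this, lift $d+6$ representatives to $\R^d\times\{1\}\subseteq\R^{d+1}$. Their Gale transform lies in $\R^5$. By Ramsey's theorem it contains eight vectors whose ordered $5\times5$ minors all have the same sign. Modulo the span of the other $d-2$ lifted points, the corresponding eight points become vectors $p_0,\dots,p_7\in\R^3$. By Gale duality, the vectors $(-1)^ip_i$ have the oriented matroid of a convex octagon.

Consider the six cones spanned by the $p_j$ with $j$ in
\[
\{0,2,4,6\},\qquad\{1,3,5,7\},\qquad\{i,i+2,i+5,i+7\}\quad(i\text{ even, indices modulo }8).
\]
They form a complete fan. This property depends only on the oriented matroid \cite[Sec.\,4.1]{DRS}, so it suffices to check it for the regular octagon. There the $p_j$ are the vertices of a square antiprism, and the cones lie over its two squares and over four pairs of adjacent triangles. Each pair gives a convex cone, because the diagonals $\{i,i+5\}$ and $\{i+2,i+7\}$ of the octagon cross. The preimages of the cones in $\R^d\times\{1\}$ form a convex partition, and each contains $(d-2)+4$ representatives.
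\end{remark}

\end{document}
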